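\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Curvature and Stiffness in Non-Equilibrium Dynamics:
Optimal Fluctuation-Dissipation Inequality, Equal Time Limit and
Wilson Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Away from equilibrium the fluctuation-dissipation theorem (FDT)
acquires a flux term, which Feng and Wang connected in part to the
curvature of a gauge field. We determine how large a violation the
curvature can produce. For nonlinear overdamped dynamics with positive
stiffness at temperature $D$, we prove that the susceptibility $\chi$
and power spectrum $S$ of every observable obey
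$|\im\chi-\omega S/2D|\le\tan\alpha\,\re\chi$ at every frequency. Here
$\tan\alpha$ is the largest local ratio of curvature to stiffness.
Neither the steady state, the entropy production nor the dimension
enters this constant, and it is optimal. In the equal time limit, the
ratio of variance to static response is bounded by a power of the
logarithm of the spread of time scales, with sharp exponent
$2\alpha/\pi$. In the plane, a version of the inequality involving
Wilson loops also covers multistable landscapes and limit cycles.
\end{abstract}

\maketitle

A non-equilibrium steady state is described by a potential landscape
together with a circulating probability flux \cite{Wang}. Both come
from solving the {\it Fokker-Planck equation}, which is rarely possible
for a nonlinear system with many variables. The curl of the force, in
contrast, can be read off the equations of motion. One would like to
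know what the force field says directly about measured fluctuations and
responses.

At equilibrium these are tied together by the fluctuation-dissipation
theorem (FDT) \cite{Kubo}. Its extensions add a correlation that
accounts for broken detailed balance
\cite{Agarwal,Speck,Chetrite,Baiesi,Harada}. Feng and Wang wrote this
term through the steady flux and related it to the curvature of an
{\it Abelian gauge field}, without bounding it \cite{FW}. Curvature
insertions also appear in the Ward identities of Sethi and Weiderpass
\cite{Sethi}, and closed forms are known for linear forces
\cite{Monti,Pal}. Fluctuation-response inequalities bound the response
itself \cite{Dechant,Kwon}, but do not reduce to the FDT at
equilibrium. The violation has been bounded through the entropy
production \cite{CDK}. Gu recently resolved such bounds in frequency
for jump processes, using also the spectral gap and the smallest
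stationary probability, and proposed the Langevin case for further
study \cite{Gu}. All these inputs require the steady state. Ohga, Ito
and Kolchinsky avoided it by bounding the asymmetry of correlations
through cycle affinities \cite{OIK}, but affinities are unbounded
already for uniform curvature.

In this Letter we bound the violation at each frequency by the in-phase
response at that frequency. The coefficient is a local property of the
force, and it is optimal. The reason is that the violation and the
in-phase response are the imaginary and real parts of one quadratic
form, that of the stiffness matrix. We then take the equal time limit,
where arbitrarily weak curvature can cause an arbitrarily large
violation, and find the exponent of its growth. These two results hold
in any dimension and need a positive stiffness. In the plane we remove
that restriction, except at large distances, by using
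{\it Wilson loops}.

We start from the {\it Langevin equation} in $\mathbb{R}^d$,
\begin{equation}\label{LE}
\dot x=F(x)+\sqrt{2D}\,\xi(t),
\end{equation}
with unit white noise $\xi$ and temperature $D$. A linear change of
variables brings any constant positive definite diffusion matrix to
this form. As in Ref.~\cite{FW}, the gauge field is $A=-F/D$ and its
curvature is $\cR_{ij}=\partial_iA_j-\partial_jA_i$. The stiffness
matrix $K_{ij}=-\partial_jF_i$ splits as
\begin{equation}
K=H-\tfrac12D\cR,\qquad H=H^\top .
\end{equation}
We take $F$ smooth and $K$ of at most polynomial growth. Until we turn
to planar systems, we assume $H(x)\ge\kappa>0$, where $\kappa$ may be
arbitrarily small. The curvature angle $\alpha$ is defined by
\begin{equation}\label{theta}
\theta=\tan\alpha=\sup_x\big\|\tfrac12D\,H^{-1/2}\cR H^{-1/2}\big\| ,
\end{equation}
and we suppose $\theta<\infty$. It does not depend on $D$, since $D\cR$
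is minus the curl of $F$. Equivalently,
$\Gamma_\alpha=\{\zeta:|\im\zeta|\le\theta\re\zeta,\ \re\zeta\ge0\}$ is
the smallest such sector containing $z^\dagger K(x)z$ for all $x$ and
all $z\in\mathbb{C}^d$.

A small displacement at time $s$ is carried to time $t$ by the matrix
$J(t,s)$, with $J(s,s)=1$ and
\begin{equation}\label{J}
\partial_tJ=-K(x_t)J,\qquad \partial_sJ=JK(x_s).
\end{equation}
Hence $\|J(t,s)\|\le e^{-\kappa(t-s)}$. Solutions with the same noise
converge to a stationary solution that is a function of the past noise.
Its density $P$ has all moments, and $\av{\cdot}$ denotes stationary
averages. Observables are smooth functions with bounded gradient. We
allow complex values, so that our statements include cross responses.
The linear response of $\psi$ to a force along $\nabla\bar\phi$ and the
corresponding correlation are
\begin{align}
R_{\phi\psi}(t)&=\av{\nabla\phi(x_0)^\dagger J(t,0)^\top\nabla\psi(x_t)},
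\label{R}\\
C_{\phi\psi}(t)&=\av{\bar\phi(x_0)\psi(x_t)}-\av{\bar\phi}\av{\psi}.
\end{align}
For $\psi=\phi$ we write $\chi(\omega)=\int_0^\infty e^{i\omega t}R\,dt$
and $S(\omega)=\int_{-\infty}^\infty e^{i\omega t}C\,dt$. The
equilibrium FDT is $\im\chi=\omega S/2D$.

It is useful to express these functions through the operator
$\cL=-F\cdot\nabla-D\nabla^2$, for which $e^{-t\cL}\phi(x)$ is the mean
of $\phi(x_t)$ given $x_0=x$. Let $\cH$ be the completion of the
observables, modulo constants, in the product
$(\phi,\psi)=\av{\nabla\phi^\dagger\nabla\psi}$. The gradient of
$e^{-t\cL}\phi$ is the conditional mean of $J(t,0)^\top\nabla\phi(x_t)$.
So $e^{-t\cL}$ is a strongly continuous semigroup on $\cH$, of norm at
most $e^{-\kappa t}$. It\^o's formula gives
\[
\phi(x_t)-\av{\phi}=\sqrt{2D}\int_{-\infty}^t
\nabla e^{-(t-s)\cL}\phi(x_s)\cdot\xi(s)\,ds .
\]
Therefore, for $t\ge0$,
\begin{align}
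R_{\phi\psi}(t)&=(\phi,e^{-t\cL}\psi),\nonumber\\
C_{\phi\psi}(t)&=2D\int_0^\infty(e^{-s\cL}\phi,e^{-(s+t)\cL}\psi)\,ds,
\label{op}\\
S(\omega)&=2D\,\|(\cL-i\omega)^{-1}\phi\|^2 .\nonumber
\end{align}
The last line is a known fluctuation-response relation \cite{Kwon}. It
shows that $S$ is bounded and continuous.

Our derivation uses a property of white noise, the standard
second-quantized form of the generator of time translations. Let $\Phi$
be a square integrable functional of the noise, with Malliavin
derivative $k(s)=\delta\Phi/\delta\xi(s)$ \cite{Nualart}. Suppose that
$k$ is absolutely continuous in $s$ and that
$\int\av{|k|^2+|\dot k|^2}ds<\infty$. If $\Phi^\tau$ is the same
functional of the shifted noise $\xi(\cdot+\tau)$, then
\begin{equation}\label{shift}
\frac{d}{d\tau}\av{\bar\Phi\,\Phi^\tau}\Big|_{\tau=0}
=\int\av{\dot k^\dagger k}\,ds .
\end{equation}
To prove this, expand $\Phi$ in multiple Wiener integrals with symmetric
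kernels $\Phi_n$. Their Fourier transforms define permutation invariant
measures $d\mu_n=n!\,|\hat\Phi_n(\nu)|^2d^n\nu/(2\pi)^n$, with vector
indices summed. Orthogonality gives
\begin{align*}
\av{\bar\Phi\,\Phi^\tau}
&=\sum_n\int e^{-i\tau(\nu_1+\dots+\nu_n)}d\mu_n,\\
\int\av{k(s)^\dagger k(s-\tau)}ds&=\sum_nn\int e^{-i\tau\nu_1}d\mu_n .
\end{align*}
The hypothesis on $k$ says that $\sum_nn\int(1+\nu_1^2)d\mu_n<\infty$,
so both series can be differentiated termwise. By symmetry, both
derivatives at $\tau=0$ equal $-i\sum_nn\int\nu_1d\mu_n$. An
integration by parts in $s$ yields Eq.~(\ref{shift}).

We apply it to $\Phi=\int f(t)\phi(x_t)dt$, where
$f(t)=\int\hat f(\omega)e^{i\omega t}d\omega/2\pi$ is smooth and
compactly supported. For a monotone force, the Malliavin derivative of
$x_t$ at $s<t$ is $\sqrt{2D}J(t,s)$ \cite{Imkeller}. This passes from a
finite starting time to the stationary solution, because the derivative
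is a closed operator and $J$ decays exponentially. Thus
$k=\sqrt{2D}\,g$, with
\begin{equation}
g(s)=\int_s^\infty f(t)\,J(t,s)^\top\nabla\phi(x_t)\,dt .
\end{equation}
By Eq.~(\ref{J}), $f\nabla\phi=K^\top g-\dot g$, with $K$ and
$\nabla\phi$ evaluated at $x_s$. The function $g$ vanishes for large $s$
and has a deterministic bound $O(e^{\kappa s})$. Since
$\av{\|K\|^2}<\infty$, the hypothesis on $k$ holds. Taking the product
with $g$ we obtain
\begin{equation}\label{balance}
\int\av{(f\nabla\phi)^\dagger g}ds
=\int\av{g^\dagger Kg}ds-\int\av{\dot g^\dagger g}ds .
\end{equation}
Now introduce the susceptibility of a single trajectory, the bounded
random vector
\begin{equation}
G(\omega)=\int_0^\infty e^{i\omega t}J(t,0)^\top\nabla\phi(x_t)\,dt .
\end{equation}
We use stationarity and
$\int\bar f(s)f(s+t)ds=\int e^{i\omega t}dm$, where
$dm=|\hat f|^2d\omega/2\pi$. The left side of Eq.~(\ref{balance})
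becomes $\int\chi\,dm$, and the first term on the right becomes
$\int\av{G^\dagger K(x_0)G}dm$. Moreover
$\av{\bar\Phi\Phi^\tau}=|\av{\Phi}|^2+\int e^{-i\omega\tau}S\,dm$, so
Eq.~(\ref{shift}) gives
$2D\int\av{\dot g^\dagger g}ds=-i\int\omega S\,dm$. The three integrands
are continuous in $\omega$, and $dm$ can be concentrated at any
frequency. Hence
\begin{equation}\label{identity}
\chi(\omega)-\frac{i\omega}{2D}S(\omega)=\av{G^\dagger K(x_0)\,G}.
\end{equation}
The imaginary part reads
$\im\chi-\omega S/2D=-D\av{\re G\cdot\cR\,\im G}$. It expresses the
whole violation through the curvature, and is a probabilistic
counterpart of the Ward identities of Ref.~\cite{Sethi}. The real part
reads $\re\chi=\av{G^\dagger HG}$, with the {\it same} vector $G$. We do
not need to know this vector. Each value of $G^\dagger KG$ lies in the
convex set $\Gamma_\alpha$, and so does the average:
\begin{equation}\label{main}
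\Big|\im\chi(\omega)-\frac{\omega S(\omega)}{2D}\Big|
\le\tan\alpha\;\re\chi(\omega).
\end{equation}
This holds for every observable, frequency and temperature, and it
becomes the equilibrium FDT when the curvature vanishes.

The constant is optimal for each force field, in the following sense.
Adding a uniform load to $F$ leaves $K$ unchanged. The load $-F(y)$
puts the fixed point at any chosen $y$. As $D\to0$, all moments of
$x_t-y$ tend to zero, and
$\|J(t,0)-e^{-tK(y)}\|\le\int_0^t\|K(x_s)-K(y)\|ds$ tends to zero in
mean. For $\phi=a\cdot x$, the right side of Eq.~(\ref{identity}) then
tends to $z^\dagger K(y)z$ with $z=(K(y)^\top-i\omega)^{-1}a$. This $z$
is an arbitrary vector of $\mathbb{C}^d$. So at each fixed $\omega$,
\begin{equation}\label{optimal}
\sup_{\text{load},\,D,\,\phi}
\frac{|\im\chi-\omega S/2D|}{\re\chi}=\tan\alpha .
\end{equation}
Equations (\ref{identity})--(\ref{optimal}) form the first, and central,
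result of this Letter.

Equality occurs even for one real coordinate. Given $\omega,\theta>0$,
take a linear planar force with
$K^\top=H^{1/2}(1+\theta\epsilon)H^{1/2}$. Here $\epsilon$ is
antisymmetric with $\epsilon_{12}=1$, and $H$ is diagonal with entries
$h_1=2\omega/\theta$ and $h_2=\omega/(\theta+2/\theta)$. For
$\phi=\sqrt{h_1}\,x_1+(2/\theta)\sqrt{h_2}\,x_2$ one finds
$G=H^{-1/2}(1,i)^\top/(1+i\theta/2)$. Then $G^\dagger KG$ is a positive
multiple of $1-i\theta$.

Because Eq.~(\ref{main}) involves only $\chi$, $S$ and the temperature,
one probe at one frequency gives a lower bound on the curvature angle
of the whole system, hidden variables included. Conversely, suppose a
network has force $F=\sum_bE_b^\top f_b(E_bx)$, where the matrix $E_b$
extracts the deformation of element $b$. Then
$K=\sum_bE_b^\top K_bE_b$, so $\alpha$ is at most the largest angle of
a single element. A nonlinear odd elastic network \cite{Scheibner} of
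such elements, however weakly pinned, thus obeys Eq.~(\ref{main}) with
a constant independent of its size, although its entropy production and
relaxation time may diverge with that size.

At $\omega=0$, take $\phi=\phi_1+ic\phi_2$ with $\phi_1,\phi_2$ real and
optimize over real $c$. This limits the failure of Onsager reciprocity:
\begin{equation}
|\chi_{12}-\chi_{21}|\le2\theta\sqrt{\chi_{11}\chi_{22}} .
\end{equation}
A static bound by the ratio of odd to even stiffness is known for
linear networks \cite{Vu}. Here it survives nonlinearity and noise of
any strength.

We can also bound $V(t)=DR_{\phi\psi}(t)+\dot C_{\phi\psi}(t)$. For
$\phi=\psi=x_i$, $V/D$ is the sum of the flux terms in the final FDT of
Ref.~\cite{FW}. Equation (\ref{identity}) at $\omega=0$ shows that
$(\phi,\cL^{-1}\phi)\in\Gamma_\alpha$ on a dense subset of $\cH$, hence
everywhere. Therefore
\begin{equation}\label{sector}
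(u,\cL u)\in\Gamma_\alpha
\end{equation}
on the domain of $\cL$, and the semigroup is analytic. (For linear
forces, sectors of analyticity were found in Ref.~\cite{Chill}.) Put
$X=2\int_0^\infty e^{-s\cL^\dagger}e^{-s\cL}ds$. Then
$(u,X\cL u)=2\int_0^\infty(e^{-s\cL}u,\cL e^{-s\cL}u)ds$ lies in
$\Gamma_\alpha$ and has real part $\|u\|^2$. So $Q=X\cL-1$ extends to an
anti-Hermitian operator of norm at most $\theta$. By Eq.~(\ref{op}),
$V(t)=-D(\phi,Qe^{-t\cL}\psi)$, and consequently
\begin{equation}\label{flux}
\Big|\int_0^\infty e^{i\omega t}V(t)\,dt\Big|^2
\le\tfrac12\theta^2D\,R_{\phi\phi}(0)\,S_\psi(\omega).
\end{equation}
This is a Langevin counterpart of the bounds of Ref.~\cite{Gu}, free of
entropy production, spectral gap and stationary weights. For
$K^\top=\kappa(1+\theta\epsilon)$ and $\phi=\psi=x_1+ix_2$ we have
$\cL\phi=\kappa(1+i\theta)\phi$. In that case Eqs.~(\ref{main}) and
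(\ref{flux}) are equalities at all frequencies and all driving
strengths.

We next consider the equal time limit. For a real nonconstant $\phi$,
the equilibrium FDT says that $\Var\phi=Dr$, where $r=\chi(0)$. Since
$\Var\phi=\int S\,d\omega/2\pi$, violations from different time scales
can accumulate. We count these scales by
\begin{equation}
\ell=1+\ln(\Lambda/\kappa),\qquad \Lambda=R_{\phi\phi}(0)/r\ge\kappa .
\end{equation}
Fix $\gamma$ with $2\alpha/\pi<\gamma<1$. Below, $c$ stands for positive
constants depending only on $\alpha$ and $\gamma$, and $\asymp$ means
equality up to such factors.

By Eq.~(\ref{sector}), $\|(\cL+\lambda)^{-1}\|\le1/\lambda$ and
$\|(\cL\pm i\lambda)^{-1}\|\le1/(\lambda\cos\alpha)$ for $\lambda>0$.
The resolvent identity then gives
$\|(\cL\pm i\lambda)^{-1}\phi\|\asymp\|(\cL+\lambda)^{-1}\phi\|$, so
\begin{equation}\label{q}
\frac{\Var\phi}{D}\asymp
q=\int_0^\infty\|(\cL+\lambda)^{-1}\phi\|^2d\lambda .
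\end{equation}
Let $N=\cL^{-1}$, so that $r=(\phi,N\phi)$. The range $\lambda>\Lambda$
contributes at most $\|\phi\|^2/\Lambda=r$. The range $\lambda<\kappa$
contributes at most $\kappa\|N\phi\|^2\le r$, because
$\re(u,\cL u)\ge\kappa\|u\|^2$.

In the remaining range we interpolate in the angle, following the method
of Stein \cite{Stein}. The sector condition lets us write
$N=Y^{1/2}(1+i\tan\Theta)Y^{1/2}$, where $Y=(N+N^\dagger)/2$ and $\Theta$
is Hermitian with $\|\Theta\|\le\alpha$ \cite{Kato}. With
$B=Y^{1/2}(\cos\Theta)^{-1/2}$, define
\begin{equation}
N_z=Be^{iz\Theta}B^\dagger,\quad
w=(1+\lambda N_z)^{-1}\phi,\quad u_z=N_zw .
\end{equation}
Then $N_1=N$, $u_1=(\cL+\lambda)^{-1}\phi$ and
$\|B^\dagger\phi\|^2\le r/\cos\alpha$. Write $z=\sigma+iy$ with
$0\le\sigma\le1/\gamma$, and set $\beta=\alpha/\gamma<\pi/2$. With
$v=e^{-y\Theta/2}B^\dagger w$ we have
$\re(w,N_zw)\ge\cos\beta\,\|v\|^2$, and this holds for any vector $w$.
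So $\|(1+\lambda N_z)^{-1}\|\le1$, and $u_z=(\phi-w)/\lambda$ is bounded
and analytic on this strip, with values in $L^2([\kappa,\Lambda];\cH)$.
On the line $\sigma=0$, $N_z$ is Hermitian and nonnegative, so the
spectral theorem gives
\[
\int_\kappa^\Lambda\|u_z\|^2d\lambda\le(\phi,N_z\phi)
\le e^{\alpha|y|}\|B^\dagger\phi\|^2 .
\]
On the line $\sigma=1/\gamma$ we use $\phi=w+\lambda u_z$:
\begin{align*}
\lambda\|u_z\|^2&=\re(\phi,u_z)-\re(w,u_z)\\
&\le e^{\alpha|y|/2}\|B^\dagger\phi\|\,\|v\|-\cos\beta\,\|v\|^2\\
&\le e^{\alpha|y|}\|B^\dagger\phi\|^2/(4\cos\beta).
\end{align*}
There the integral is at most $c\,e^{\alpha|y|}\ell r$. The three lines
theorem, applied to $e^{z^2}u_z$ at $z=1$, now gives
$q\le c\,\ell^\gamma r$.

The same argument bounds the integral $q'$ obtained from Eq.~(\ref{q})
by replacing $\cL$ with $\cL^\dagger$. Since
$r=\int_0^\infty(\phi,(\cL+\lambda)^{-2}\phi)d\lambda$, the
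Cauchy-Schwarz inequality gives $r^2\le qq'\le c\,q\,\ell^\gamma r$.
Altogether,
\begin{equation}\label{static}
\frac{1}{c\,\ell^{\gamma}}\le\frac{\Var\phi}{D\chi(0)}\le c\,\ell^{\gamma}
\qquad\text{for every }\gamma>\frac{2\alpha}{\pi}.
\end{equation}

To see that the exponent cannot be lowered, we adapt the idea behind
McIntosh's counterexample to Kato's square root problem \cite{McIntosh}.
Let $Z$ be the $n\times n$ matrix with ones just above the diagonal and
zeros elsewhere. For $\alpha>0$ and $p=\pm\alpha/\pi$, set
\begin{gather*}
U=(1-Z)^{-p},\qquad M=U(U^\top)^{-1},\\
\Delta=\mathrm{diag}(1,3,\dots,3^{n-1}),\qquad K=\Delta M\Delta ,
\end{gather*}
and take $F=-Kx$. Consider the semi-infinite Toeplitz matrix with symbol
\[
(1-e^{-i\nu})^{-p}(1-e^{i\nu})^{p}=e^{ip(\nu-\pi)},\qquad0<\nu<2\pi .
\]
Its quadratic form takes values in $\Gamma_\alpha$, its norm is at most
one, and its Hermitian part is at least $\cos\alpha$. Its inverse
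therefore has the same sector, norm at most $1/\cos\alpha$, and
Hermitian part at least $\cos\alpha$. Since $|p|<1/2$, the two factors
of the symbol and their reciprocals are square integrable. The inverse
is thus the lower times upper triangular product
$(1-Z^\top)^{-p}(1-Z)^p$, taken with $n=\infty$. Its leading $n\times n$
block is $U^\top U^{-1}=M^{-1}$, which inherits the three properties. It
follows that $K$ has angle at most $\alpha$ and that we may take
$\kappa=\cos^3\alpha$. For $\phi=(\Delta a)\cdot x$ with $a$ real, we get
$r=a\cdot M^{-1}a\asymp|a|^2$ and $\ell\le cn$.

The covariance matrix $\Sigma$ solves $K\Sigma+\Sigma K^\top=2D$. For
the trial matrix $\Sigma_0=\Delta^{-1}U^\top U\Delta^{-1}$ we have
\[
K\Sigma_0=\Delta U^2\Delta^{-1}=(1-Z/3)^{-2p}.
\]
The binomial coefficients of this power have modulus at most one, so
$\|K\Sigma_0-1\|\le1/2$ and $1\le K\Sigma_0+\Sigma_0K^\top\le3$. The
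solution of a Lyapunov equation increases with its right side. Hence
$\Sigma\le2D\Sigma_0\le3\Sigma$, and
\begin{equation}
\frac{\Var\phi}{D\chi(0)}\asymp\frac{|Ua|^2}{|a|^2}.
\end{equation}
For $p=\alpha/\pi$ and $a=(1,\dots,1)$, the components of $Ua$ are
$\binom{j+p}{j}\asymp(1+j)^p$ with $0\le j<n$. The ratio is then of
order $n^{2\alpha/\pi}$. Changing the sign of $p$ inverts $U$, and the
choice $Ua=(1,\dots,1)$ gives order $n^{-2\alpha/\pi}$. So both sides of
Eq.~(\ref{static}) fail for any $\gamma<2\alpha/\pi$. This is the second
result: however small the curvature angle, the static FDT can fail by
an unbounded factor in either direction, and $2\alpha/\pi$ is the exact
exponent of the worst case.

Finally we allow multiple wells and limit cycles. Some change in
Eq.~(\ref{main}) is then unavoidable. For $0<\eta<1$ the matrix $K$ with
rows $(-\eta^2,2\eta)$ and $(-2\eta,1)$ gives a stable linear system,
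yet $\chi(0)=-1/3$ for $\phi=x_2$. Let $d=2$, and assume $H\ge\kappa$
only outside some disk. In place of $\alpha$ we use the largest Wilson
loop exponent,
\begin{equation}
W=\sup_{\mathcal C}\Big|\oint_{\mathcal C}A\cdot dx\Big|
\le\int|\cR_{12}|\,d^2x ,
\end{equation}
where $\mathcal C$ runs over simple closed curves. Thus $DW$ is the
largest heat released in one such circuit \cite{FW}. We suppose
$W<\infty$.

For forces that contract at large distances, the Lipschitz constant of
$e^{-t\cL}\phi$ decays exponentially \cite{Eberle}. So Eq.~(\ref{op})
remains valid, and the smooth field $w=\nabla(\cL-i\omega)^{-1}\phi$ is
bounded. Commuting the gradient with $\cL$, as in the Bakry-\'Emery
calculus \cite{BGL}, gives $\nabla\phi=(\cL-i\omega+K^\top)w$, where
$\cL$ acts on each component. Since $\chi=\av{\nabla\phi^\dagger w}$ and
$S=2D\av{|w|^2}$,
\begin{equation}\label{planarid}
\chi-\frac{i\omega S}{2D}=\av{w^\dagger Kw}+\av{(\cL w)^\dagger w}.
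\end{equation}
Let $j=FP-D\nabla P$ be the steady flux. It satisfies
$\int|j|^2/P<\infty$, because $\av{|F|^2}<\infty$ \cite{BR}. For each
component $u$ of $w$, integration by parts gives
\begin{equation}\label{parts}
\av{\bar u\,\cL u}=D\av{|\nabla u|^2}-\int\bar u\,j\cdot\nabla u\,d^2x ,
\end{equation}
and the last term is imaginary since $\nabla\cdot j=0$. To justify this,
insert the square of a cutoff function. As $u$ is bounded and $P\cL u$
and $j$ are integrable, the real part shows that $\av{|\nabla u|^2}$ is
finite. The cutoff can then be removed in every term.

We estimate the last term by the isoperimetric argument of
Ref.~\cite{OIK}, applied to streamlines. The flux is the rotated
gradient of a smooth stream function. By Sard's theorem and the coarea
formula, almost every level set of that function is regular and of
finite length. It therefore consists of simple closed curves, which we
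orient along $j$. On each of them,
\[
\oint\frac{|j|}{DP}\,ds=-\oint A\cdot dx\le W ,
\]
because $\nabla\ln P$ integrates to zero. The quantity
$\frac12\im\oint\bar u\,du$ is the signed area enclosed by the image of
the curve under $u$. The isoperimetric and Cauchy-Schwarz inequalities
give
\begin{align*}
\Big|\im\oint\bar u\,du\Big|
&\le\frac1{2\pi}\Big(\oint|\nabla u|\,ds\Big)^2\\
&\le\frac{W}{2\pi}\oint\frac{DP|\nabla u|^2}{|j|}\,ds .
\end{align*}
Summing over the curves and integrating over the levels, we find from
Eq.~(\ref{parts}) that
$|\im\av{\bar u\cL u}|\le(W/2\pi)\re\av{\bar u\cL u}$. We insert this in
the imaginary part of Eq.~(\ref{planarid}), and use the real part to
eliminate $\re\av{w^\dagger\cL w}$. The outcome is
\begin{equation}\label{planar}
\Big|\im\chi-\frac{\omega S}{2D}\Big|
\le\frac{W}{2\pi}\re\chi+\frac{\omega_cS}{2D},
\end{equation}
where, with $h(x)$ the smallest eigenvalue of $H(x)$,
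\begin{equation}
\omega_c=\sup_x\Big[\frac D2|\cR_{12}(x)|-\frac{W}{2\pi}h(x)\Big].
\end{equation}
Both coefficients follow from the force and the temperature alone. They
contain no barrier crossing time, and both vanish with the curvature, so
the equilibrium FDT is recovered for every such landscape. We do not
claim that they are optimal, and multistable systems in more than two
dimensions remain open. Equation (\ref{planar}) is the third result: in
the plane, the curvature and its Wilson loops limit the violation of the
FDT at every frequency, for switches and oscillators as well.

\end{document}
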